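# The minimum mean power for chaos in cavity magnomechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how little microwave power, averaged over time, can make a passive cavity magnomechanical system chaotic. For a class of devices that includes a recent experiment, we prove a bound on the Lyapunov exponent that holds for every drive waveform and excludes chaos below an explicit power $P_*$. We then construct pulse trains that produce Smale horseshoes and attain $P_*$ in the limit of strong photon–magnon coupling. The magnon Kerr effect amplifies perturbations during each pulse, and the phonon stores them between pulses. For the parameters of Peng *et al.* (arXiv:2407.13145), the optimal threshold lies between 34.2 and 37.1 μW, whereas every two-tone drive needs more than 1.9 mW. The two-tone chaos reported there near 1 μW therefore cannot occur in the stated model.

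## I. INTRODUCTION

A yttrium iron garnet (YIG) sphere in a microwave cavity couples photons, magnons and long-lived phonons [1]. Both magnetostriction and the magnon Kerr effect have been measured in this system [2]. These nonlinearities are weak, which raises the question of how much power chaos requires.

Several ways of lowering chaos thresholds have been studied. Schemes based on $\mathcal{PT}$ symmetry use very weak drives but need an amplifying cavity [3,4]. In passive optomechanics, weak dissipation [5], modulated light [6] and molecular vibrations [7] have been explored numerically. The closest work is that of Peng, Liu, Yu and Xiong [8]. They simulated a two-tone drive and reported that a suitable relative phase lowers the threshold from about 2 W to below 1 μW per tone. These studies concern particular waveforms. To our knowledge, the optimum over all waveforms has not been determined.

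Here we bound that optimum from both sides for the model of Ref. [8]. The bounds coincide at strong coupling and differ by less than 9% at the experimental parameters. The lower bound rules out the reported phase effect. The upper bound shows that a different mechanism gives chaos at a mean power five orders of magnitude below the watt level. It needs over fifty times less power than any two-tone drive. All results are analytical, and the quoted numbers are evaluations of explicit formulas.

## II. PHYSICAL MODEL AND METHODS

Write $J=g_{ma}>0$, $g=g_{mb}>0$ and $K=K_m\neq0$. After a constant $K$ is absorbed into $\Delta_m$, the mean-field equations of Ref. [8] are

$$
\begin{aligned}
\dot a&=-(\kappa_a/2+i\Delta_a)a-iJm+F(t),\\
\dot m&=-(\kappa_m/2+i\Delta_m)m-iJa-i(2g\,\mathrm{Re}\,b+2K|m|^2)m,\\
\dot b&=-\nu b-ig|m|^2,\qquad \nu=\kappa_b/2+i\omega_b .
\end{aligned}\tag{1}
$$

We allow any bounded, piecewise continuous drive $F$. Its power is $P(t)=\hbar\omega_d|F|^2/\kappa_1$, with the prefactor held fixed. Its mean power is $\bar P=\limsup_{t\to\infty}t^{-1}\int_0^tP\,dt'$. We assume $\min(\kappa_a,\kappa_m)>2\kappa_b>0$ and put

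$$X=(a,m,b)\in\mathbb R^6,\quad \psi=(a,m),\quad n=|m|^2,\quad N=|\psi|^2,\quad k=2Kn .$$

Solutions are bounded, because

$$\dot N=-\kappa_a|a|^2-\kappa_mn+2\,\mathrm{Re}(\bar Fa).\tag{2}$$

The *reference device* has the parameters of Ref. [8]. Divided by $2\pi$, they are:

| $\omega_d$ | $\omega_b$ | $J$ | $\kappa_a$ | $\kappa_m$ | $\kappa_1$ | $\kappa_b$ | $g$ | $K$ |
|---|---|---|---|---|---|---|---|---|
| 7.645 GHz | 11.03 MHz | 7.37 MHz | 2.78 MHz | 2.2 MHz | 0.22 MHz | 550 Hz | 10 mHz | −6.5 nHz |

We call a periodic drive *chaotic* if its period map has a horseshoe, that is, a hyperbolic invariant set on which an iterate is conjugate to the full shift on two symbols. The threshold $P_{\rm ch}$ is the infimum of $\bar P$ over chaotic drives and over the detunings, which are set by the carrier frequency and the bias field. We write $\lambda_{LE}$ for the largest Lyapunov exponent of a solution.

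To bound $\lambda_{LE}$ we use a state-dependent norm, following the general methods of Refs. [9,10]. Let $\rho>0$ solve

$$\kappa_a\rho^2=\kappa_m(\rho+2).\tag{3}$$

Here and in Sec. III A we choose time units with $\kappa_m/2=1$ and write $\kappa_a/2=1+2d$. For $N>0$, define $c,s\ge0$ and complex $z,w,f$ by

$$
\begin{aligned}
a&=\sqrt N\,c\,e^{i\theta_a},& \delta a&=e^{i\theta_a}(cz-sw),\\
m&=\sqrt N\,s\,e^{i\theta_m},& \delta m&=e^{i\theta_m}(sz+cw),
\end{aligned}
\qquad f=\frac{Fe^{-i\theta_a}}{\sqrt N}-2dc .
$$

Thus $c^2+s^2=1$. Subscripts $r,i$ denote real and imaginary parts.

Let $\delta\phi=2g\,\mathrm{Re}\,\delta b+4K\,\mathrm{Re}(\bar m\,\delta m)$ be the perturbation of the magnon frequency. We differentiate $N$, $\psi^\dagger\delta\psi=\sqrt Nz$ and $|\delta\psi|^2$. The coupling $J$ and the instantaneous detunings cancel, leaving

$$
\begin{aligned}
\dot N/2N&=cf_r-1,\\
\dot z&=-(1+2dc^2+icf_i)z+s(2dc-\bar f)w-is\sqrt n\,\delta\phi,\\
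\tfrac12\tfrac{d}{dt}|w|^2&=-(1+2ds^2)|w|^2+s\,\mathrm{Re}[(2dc+\bar f)\bar zw]-c\sqrt n\,\delta\phi\,w_i .
\end{aligned}\tag{4}
$$

The component $z_r$ changes the excitation number, and $z_i$ changes the common phase. We give them reciprocal weights:

$$r=\frac{2|K|N}{(1+\rho)^2},\qquad L=\sqrt{1+2r},\qquad \tau=\frac{2r}{1+2r},\qquad Z=Lz_r+\frac{iz_i}{L},$$

$$V=|Z|^2+|w|^2,\qquad \|\delta X\|_*^2=V+|\delta b|^2 .$$

Since $V=|\delta\psi|^2+2rz_r^2-\tau z_i^2$, this form extends smoothly to $N=0$. On bounded sets the norm is equivalent to the Euclidean one.

Put $C=(L+L^{-1})/2$, $S=(L-L^{-1})/2$ and $\xi=cw+sZ/L$. Then $\bar z=C\bar Z-SZ$, $\dot L/L=\tau(cf_r-1)$ and $\mathrm{Re}(\bar m\,\delta m)=\sqrt n\,\xi_r$. Equations (1) and (4) give the identity

$$\tfrac12\tfrac d{dt}\|\delta X\|_*^2=-V-2d|cZ-sw|^2-\tfrac{\kappa_b}2|\delta b|^2-2g\sqrt n\,\mathrm{Im}(\xi\,\delta b)+R,\tag{5}$$

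where

$$
\begin{aligned}
R={}&-k\,\mathrm{Im}(\xi^2)+\tau(cf_r-1)\,\mathrm{Re}(Z^2)+2CScf_i\,\mathrm{Im}(Z^2)\\
&-2sS\,\mathrm{Re}(\bar fZw)+4dcs(C-1)\,\mathrm{Re}(\bar Zw).
\end{aligned}
$$

## III. RESULTS AND DISCUSSION

Define

$$P_*=\frac{\hbar\omega_d}{\kappa_1}\,\frac{\kappa_b\kappa_m^2}{4|K|}\,\frac{(1+\rho)^3}{\rho^4}.\tag{6}$$

For equal linewidths $\kappa_a=\kappa_m=\kappa$, this is $27\hbar\omega_d\kappa_b\kappa^2/(64\kappa_1|K|)$. The reference device satisfies the conditions

$$\kappa_m\le\kappa_a\le1.28\,\kappa_m,\qquad \kappa_b\le\kappa_m/100,\qquad g^2\le|K|\kappa_m/100 .\tag{7}$$

**Theorem.**

(i) *Assume (7). For every $J$, all detunings, every drive and every initial state,*

$$\lambda_{LE}\le\frac{\kappa_b}{2}\left(\frac{\bar P}{P_*}-1\right).\tag{8}$$

*If $\bar P<P_*$, any two solutions converge to each other exponentially. Hence $P_{\rm ch}\ge P_*$.*

(ii) *Suppose a constant drive of power $P_0$ has a steady state whose Jacobian has a simple eigenvalue $\lambda>0$, with all other eigenvalues of smaller real part. Then, with or without (7),*

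$$P_{\rm ch}\le\frac{\kappa_b}{2\lambda+\kappa_b}\,P_0 .\tag{9}$$

(iii) *Under (7), $P_{\rm ch}\to P_*$ as $J\to\infty$ with the other device parameters fixed. For the reference device,*

$$34.2\ \mu\mathrm W<P_{\rm ch}<37.1\ \mu\mathrm W .$$

### A. No waveform gives chaos below $P_*$

Conditions (7) imply $1.7\le\rho\le2$ and $d\ge0$. Set

$$\alpha=\frac{2(1+\rho)}{\rho^2},\quad \eta=\frac{|K|\rho^4}{2(1+\rho)^3},\quad h=f-\Big(1+\frac1\rho\Big)c,\quad \Lambda=r(c^2+\rho^2s^2).$$

By (3), $\alpha=1+1/\rho+2d$. Completing the square with (2) gives

$$\eta\big(|F|^2-\alpha\dot N\big)=\Lambda+\frac{\rho^4}{4(1+\rho)}\,r|h|^2\ \ge\ \Lambda+\tfrac34r|h|^2 .\tag{10}$$

The main estimate is

$$R\le\big(0.96+\Lambda+\tfrac34r|h|^2\big)V .\tag{11}$$

To prove it, write $R=\mathrm{Re}[(w,Z)M(w,Z)^{T}]$, where $M$ is symmetric and

$$
\begin{aligned}
M_{11}&=ikc^2,\qquad M_{12}=ikcs/L-sS\bar f+\epsilon',\\
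M_{22}&=\tau(cf_r-1)+i(ks^2/L^2-2CScf_i).
\end{aligned}
$$

The number $\epsilon'$ represents the last term of $R$. Its phase depends on $Z$, and $|\epsilon'|=2dcs(C-1)\le2dcsS$. We have $R\le\|M\|V$, where $\|M\|$ is the Frobenius norm.

We expand $\|M\|^2$ using $2S^2=r\tau$, $S/L=\tau/2$, $2CS=r+\tau/2$ and $|f|+2dc\le\alpha c+|h|$. The two terms proportional to $kf_i$ combine into $kcs^2\tau^2f_i$. Therefore

$$
\begin{aligned}
\|M\|^2\le{}&k^2(c^2+s^2/L^2)^2+r\tau s^2(\alpha c+|h|)^2+\tau^2(c^2/\rho-s^2+ch_r)^2\\
&+(r+\tau/2)^2c^2h_i^2+|k|cs^2\tau^2|h|+4d|k|c^2s^2\tau ,
\end{aligned}\tag{12}
$$

with $|k|=(1+\rho)^2rs^2$.

*The first term.* Let $j=\rho s^2-c^2$. Then $\Lambda=|k|c^2+rj^2$, and the Cauchy–Schwarz inequality gives

$$|k|s^2=r(1+j)^2\le L^2(rj^2+\tfrac12).$$

The first term of (12) is therefore at most $(\Lambda+\frac12)^2$.

We group the remaining terms by their degree in $h$. For $1.7\le\rho\le2$ we have $\alpha\le1.87$, $\alpha^2\le3.5$ and $4d(1+\rho)^2\le4.1$. We also use

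$$\tau\le\min\{1,\ 2r,\ \tfrac14+\tfrac r2\},\qquad \tau^2\le \frac r2,\qquad \tau^2\le\frac r{1+r}\le0.36+0.16r .$$

*Degree zero.* With $x=s^2$, these terms sum to at most

$$r\Big\{x(1-x)(3.5+4.1x)+\tfrac12\big[0.35(1-x)^2-x(1-x)+x^2\big]\Big\}.$$

Subtracting this from $0.92\Lambda\ge r(0.92+1.738x)$ leaves at least

$$r(0.745-0.912x-1.775x^2+4.1x^3)\ge r(0.745-1.937x+2.325x^2)\ge0.3r,$$

where we used $x^3\ge x^2-x/4$. So these terms are at most $0.92\Lambda-0.3r$.

*Degree one.* Since $c|c^2/\rho-s^2|\le0.6$ and $cs^3\le0.325$, the coefficient of $|h|$ is at most

$$1.2\tau^2+r\tau s\,[2\alpha cs+9cs^3]\le1.2\tau^2+4.8r\tau s .$$

*Degree two.* The coefficient of $|h|^2$ is at most

$$r^2c^2+r\tau+r/8\le\tfrac32r(0.96+\Lambda)-r(1+3.8rs^2).$$

We add these bounds and maximize over $|h|$:

$$
\begin{aligned}
\|M\|^2-\big(0.96+\Lambda+\tfrac34r|h|^2\big)^2
&\le-0.67-0.3r+\frac{(1.2\tau^2+4.8r\tau s)^2}{4r(1+3.8rs^2)}\\
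&\le-0.67-0.3r+\frac{1.44\tau^4}{4r}+\frac{4.8^2\tau^2}{15.2}\\
&\le-0.67-0.3r+1.7\tau^2<0 .
\end{aligned}
$$

The second line is again the Cauchy–Schwarz inequality. This proves (11).

For the magnetostrictive term in (5), $|\xi|^2\le V$ gives

$$2g\sqrt n\,|\xi||\delta b|\le\Lambda|\delta b|^2+\frac{g^2n}{\Lambda}V,\qquad \frac{g^2n}{\Lambda}\le\frac{g^2(1+\rho)^2}{2|K|\rho^2}\le0.026 .$$

In our units $\kappa_b/2\le0.01$. Combining (5), (10) and (11) yields

$$\frac d{dt}\ln\|\delta X\|_*\le-\frac{\kappa_b}2+\eta|F|^2-\eta\alpha\dot N ,$$

which holds at $N=0$ by continuity. Integration gives

$$|\delta X(t)|\le{\rm const}\cdot\exp\Big(-\frac{\kappa_bt}2+\eta\int_0^t|F|^2dt'\Big)|\delta X(0)| .$$

The constant is uniform on bounded sets of initial states. Restoring units gives (8). Applying the estimate along the segment between two initial states proves convergence for $\bar P<P_*$. This proves (i). ∎

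### B. Chaos from a pulse train

Let $F_0$ and $X_0$ be the drive and steady state in (ii), and let $\mathcal A$ be the Jacobian. Let $v$ and $\ell$ be right and left eigenvectors for $\lambda$, with $\ell v=1$. One period of our drive has four stages:

1. a pulse $F=F_0$ of length $T_1$;
2. an exit stage $\mathcal O$, taking $X_0$ to $0$;
3. a dark interval $F=0$ of length $T_2$;
4. an entry stage $\mathcal I$, taking $0$ to $X_0$.

The durations and energies of stages 2 and 4 will stay bounded as $T_1,T_2\to\infty$. Passing a signal between alternately excited oscillators is an idea of Kuznetsov [11]. Reduction to a one-dimensional map is familiar from homoclinic tangencies and kicked oscillators [12,13].

**Step 1: the pulse amplifies one coordinate.** Let $\Phi^T$ be the flow under $F_0$. There is an analytic curve $W$, with $W(0)=X_0$ and $W'(0)=v$, such that

$$\Phi^T(X_0+e^{-\lambda T}y)\to W(\ell y)\qquad(T\to\infty).\tag{13}$$

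The convergence holds with all derivatives on bounded sets where $|\ell y|$ is small.

To see this, complexify the six real coordinates and first take $y$ small. Let $Q$ be the nonlinear part of the vector field at $X_0$. With the pulse ending at $t=0$, the deviation from $X_0$ solves

$$\zeta(t)=\mathbf 1_{t\ge-T}\,e^{\lambda t}e^{(\mathcal A-\lambda)(T+t)}y+\int_{-\infty}^te^{\mathcal A(t-t')}Q(\zeta(t'))\,dt',\qquad t\le0 .$$

We have $\|e^{\mathcal At}\|\le C_0e^{\lambda t}$ for $t\geq 0$. The right side therefore preserves the set $|\zeta(t)|\le2C_0|y|e^{\lambda t}$. On this set it is a contraction in the norm $\sup e^{-\lambda t/2}|\zeta(t)|$, uniformly in $T$.

In that norm the first term tends to $e^{\lambda t}v\,\ell y$. The fixed points thus converge to a limit that depends only on $\ell y$, and Cauchy's estimates give convergence of derivatives. For bounded $y$ with $\ell y$ small, first flow for a fixed long time $T_0$. This replaces $y$ by the small vector $e^{(\mathcal A-\lambda)T_0}y+o(1)$.

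**Step 2: the phonon stores the result.** Let $\Phi_0^T$ be the undriven flow, and fix $2\kappa_b<\kappa'<\min(\kappa_a,\kappa_m)$. In a complex neighborhood of $0$ we have $|\psi(t)|\le|\psi(0)|e^{-\kappa't/2}$. Hence

$$B(X)=\lim_{t\to\infty}e^{\nu t}b(t)=b(0)-ig\int_0^\infty e^{\nu t}n(t)\,dt$$

is real analytic near $0$. It satisfies $B=b+O(|\psi|^2)$ and $B\circ\Phi_0^T=e^{-\nu T}B$. Along times $T\to\infty$ with $e^{-i\omega_bT}=e^{i\theta}$ fixed,

$$e^{\kappa_bT/2}\,\Phi_0^T\to(0,0,e^{i\theta}B)\tag{14}$$

with all derivatives.

**Step 3: ramps and kicks.** Any smooth function $m(t)$ can be realized by a drive. The third equation of (1) determines $b$, the second determines $a$, and the first determines $F$.

If $n$ passes from one constant value to another, then $b$ passes exactly between the static values $-ign/\nu$ whenever $\int e^{\nu t}\dot n\,dt=0$. As in input shaping [14], this condition holds if

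$$n(t)=n_1(t)+\vartheta\,n_1(t-\pi/\omega_b),\qquad \vartheta=e^{-\pi\kappa_b/2\omega_b}.$$

Taking $n_1$ to be the square of a smooth step gives ramps from $0$ to $X_0$ and from $X_0$ to $0$.

We also need *kicks*, which take $0$ to $0$. For these we prescribe $m=\varepsilon\mu(t)$, where $\mu$ consists of two smooth bumps of width $t_w$. The first starts at $t=0$, has constant phase, and has integral $e^{i\varphi}$. The second starts at $\pi/\omega_b$ and has $\sqrt\vartheta$ times the same modulus. Its phase winds so that its integral is zero. Whenever we use a kick, we first fix $t_w$ small and then fix $\varepsilon$ small.

**Step 4: reading and writing the phonon.** We can arrange that $\ell\circ D\mathcal I(0)$ is nonzero on the $b$ plane. Suppose this fails for the upward ramp, and precede the ramp by a kick. As $t_w\to0$, the effect of the kick at first order in $\varepsilon$ is to create

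$$\delta m=-2ig\varepsilon e^{i\varphi}\,\mathrm{Re}\,\delta b,$$

which then evolves freely. As $\varphi$ and the delay before the ramp vary, these perturbations span the $(a,m)$ space, because $J\neq0$. The nonzero functional $\ell\circ D(\text{ramp})$ cannot vanish on all of them.

We can likewise arrange that $D\mathcal O(X_0)v$ has a nonzero $b$ component. If this fails after the downward ramp, wait until $\delta m\ne0$ and apply a kick. To leading order it creates $\delta b=-2ig\varepsilon\,\mathrm{Re}(e^{-i\varphi}\delta m)$, which is nonzero for suitable $\varphi$.

The plane curve $\Gamma=B\circ\mathcal O\circ W$ then has $\Gamma(0)=0$ and $\Gamma'(0)\ne0$.

**Step 5: bending the curve.** We can also arrange that $\Gamma$ has nonzero curvature at $0$. We first show that a kick with $\varphi=0$ bends some line $X=(0,0,\sigma\beta)$, where $\sigma\in\mathbb R$ and $|\beta|=1$.

To leading order in $\varepsilon$, this initial state modulates the magnon frequency by $\sigma\Omega(t)$, with $\Omega=2g\,\mathrm{Re}(\beta e^{-\nu t})$. Let $G(t)$ be the magnon amplitude of the undriven linear system started at $(a,m)=(0,1)$. Then, to this order,

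$$m/\varepsilon=\mu+\sigma m_1+\sigma^2m_2+\cdots,\qquad m_1=-iG*(\Omega\mu),\quad m_2=-iG*(\Omega m_1).$$

Up to a constant nonzero factor, the value of $B$ after the kick is

$$\sigma\beta-ig\varepsilon^2\int_0^\infty e^{\nu t}\,|\mu+\sigma m_1+\sigma^2m_2+\cdots|^2dt+O(\varepsilon^4).$$

As $t_w\to0$, $m_1\to-i\Omega(0)G$ almost everywhere, with a uniform exponentially decaying bound. The function $m_2$ is uniformly Lipschitz and vanishes at $t=0$. Because the second bump has zero integral, $\int e^{\nu t}\,\mathrm{Re}(\bar\mu m_2)\,dt\to0$. The coefficient of $\varepsilon^2\sigma^2$ therefore tends to

$$-4ig^3(\mathrm{Re}\,\beta)^2I,\qquad I=\int_0^\infty e^{\nu t}|G|^2dt .\tag{15}$$

To show that $I\neq0$, let $I_a$ be the same transform of $|a|^2$. Transforming the linear equations for $|a|^2$, $|m|^2$ and $\bar am$ gives

$$(\kappa_a-\nu)I_a=U(I-I_a),\qquad(\kappa_m-\nu)I=1-U(I-I_a),$$

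$$U=J^2\sum_\pm\Big[\tfrac12(\kappa_a+\kappa_m)-\nu\pm i(\Delta_m-\Delta_a)\Big]^{-1}.$$

Both $U$ and $\kappa_a-\nu$ have positive real part. If $I=0$, the first equation gives $I_a=0$, and the second becomes $0=1$. Hence $I\ne0$, and for some $\beta$ the vector (15) is not parallel to $\beta$. The kick bends that line.

Now suppose $\Gamma$ has zero curvature at $0$, and parametrize it so that $\Gamma''(0)=0$. Append to $\mathcal O$ a dark interval of length $T$ that rotates $\Gamma'(0)$ into the direction $\beta$. Rescale the parameter by $e^{\kappa_bT/2}/|\Gamma'(0)|$.

In the coordinates $(\psi,B)$, the first two derivatives of the $\psi$ component are then $O(e^{(\kappa_b-\kappa'/2)T})$. So the 2-jet of the curve tends to that of the line above. A fixed large $T$, followed by the kick, gives nonzero curvature.

**Step 6: the period map.** Append to $\mathcal I$ a unit time interval with drive $F_0+e^{-\lambda T_1}uF_1$, where $u$ is a real parameter. To first order this shifts the state by $e^{-\lambda T_1}u\,y_1$ for some vector $y_1$.

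We can choose $F_1\in\mathbb C$ so that $\ell y_1=1$. Otherwise $\ell$ would vanish on the $a$ plane. The relation $\ell\mathcal A=\lambda\ell$ would then force it to vanish on the $m$ plane and on the $b$ plane.

Fix $\mathcal G>0$ and $\theta$, and let $T_1,T_2\to\infty$ subject to

$$\lambda T_1-\kappa_bT_2/2=\ln\mathcal G,\qquad e^{-i\omega_bT_2}=e^{i\theta}.\tag{16}$$

Write the state at the start of the pulse as $X_0+e^{-\lambda T_1}y$. By (13) and (14), the period map converges, with all derivatives in $(y,u)$, to

$$y\mapsto\mathcal G\,D\mathcal I(0)\big(0,0,e^{i\theta}\Gamma(\ell y)\big)+uy_1 .$$

By Steps 4 and 5, we can choose $\theta$ so that the $\ell$ component has no linear term in $\sigma=\ell y$. That component is then $u-\mathcal G\,[q\sigma^2+O(\sigma^3)]$ with $q\ne0$.

Rescale by $y=v\,p/(q\mathcal G)+\mathcal GY$, with $Y\in\ker\ell$, and put $u=A/(q\mathcal G)$. The limit map becomes

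$$(p,Y)\mapsto(A-p^2,\ 0)+O(1/\mathcal G).\tag{17}$$

Taking first $\mathcal G$ and then $T_2$ large makes the true period map arbitrarily close to the quadratic family, with any finite number of derivatives, on any fixed compact set.

At $A=6$, the two intervals $\sqrt2\le|p|\le\sqrt{10}$ lie inside $(-4,4)$. Each is mapped onto $[-4,4]$ with slope at least $2\sqrt2$ in modulus, while $Y$ is contracted. These covering and cone conditions persist under $C^1$-small perturbations. The period map therefore has a horseshoe for all large $T_1,T_2$ satisfying (16).

Finally,

$$\bar P=\frac{P_0T_1+O(1)}{T_1+T_2+O(1)}\to\frac{\kappa_bP_0}{2\lambda+\kappa_b}.$$

This proves (ii). ∎

The same pulse trains also give attracting chaos. Viana's theorem [15] concerns families of diffeomorphisms, in any dimension, that are sufficiently close to the quadratic family in (17). It gives a strange attractor for a positive-measure set of $A$ near 2. The theorem also requires a distortion bound on the Jacobian determinant, as noted in Ref. [16]. Here that determinant is independent of the state and of $A$, because (1) has constant divergence. Our threshold theorem does not rely on this addition.

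### C. Matching the bounds

Let $\tilde\Delta=\Delta_m+2g\,\mathrm{Re}\,b+k$ be the shifted magnon detuning at a steady state. The quantities $n$, $\Delta_a$ and $\tilde\Delta$ can be chosen freely. They determine $\Delta_m$ and

$$|F_0|^2=\frac n{J^2}\Big|\Big(\frac{\kappa_a}2+i\Delta_a\Big)\Big(\frac{\kappa_m}2+i\tilde\Delta\Big)+J^2\Big|^2.\tag{18}$$

*Strong coupling.* Give both detunings the sign of $-K$, and take

$$|\tilde\Delta|=J\sqrt\rho,\qquad|\Delta_a|=J/\sqrt\rho,\qquad|k|=J(1+\rho)^2/\rho^{3/2}.$$

As $J\to\infty$, the damping rates, $\omega_b$ and $g\sqrt n$ are all $o(J)$. Take $m$ real. To leading order, $\mathrm{Re}\,\delta\psi$ obeys a second-order linear equation with matrix

$$-H\,[H+\mathrm{diag}(0,2k)],\qquad H=\begin{pmatrix}\Delta_a&J\\J&\tilde\Delta\end{pmatrix}.$$

This matrix has determinant zero and trace $-(\Delta_a+\tilde\Delta)^2-2k\tilde\Delta=J^2(1+\rho)^2/\rho$. The spectrum of $\mathcal A/J$ therefore tends to $\pm(1+\rho)/\sqrt\rho$ and four zeros.

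Part (ii) thus applies for large $J$. Using (3) and (18),

$$\lambda\sim\frac{2|K|n\rho}{1+\rho},\qquad|F_0|^2\sim\frac{n(\kappa_a\rho+\kappa_m)^2}{4\rho}=\frac{n\kappa_m^2(1+\rho)^2}{\rho^3}.$$

The right side of (9) tends to $P_*$. Together with (i), this proves the limit in (iii).

*Reference device.* We measure rates in units of $2\pi\times1$ MHz, so that $P=1.4467\times10^{-16}\,|F|^2$ W. Equations (3) and (6) give $\rho=1.7145$ and $P_*=34.29$ μW.

For the upper bound take $n=2\times10^{15}$, $\Delta_a=5.4$ and $\tilde\Delta=10$. Then $k=-26$, and (18) gives $P_0=2.115$ W. Eliminating $\delta a$ and $\delta b$ from the linearized equations shows that $\lambda>0$ is an eigenvalue if

$$E(\lambda):=4n\Big(K-\frac{g^2\omega_b}{|\lambda+\nu|^2}\Big)\mathrm{Im}\,\chi(\lambda)=1,$$

$$\frac1{\chi(\lambda)}=\lambda+\frac{\kappa_m}2+i\tilde\Delta+\frac{J^2}{\lambda+\kappa_a/2+i\Delta_a}.$$

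We find $1/\chi(15.7)=19.690+9.087i$, so $E(15.7)>52\times0.0193>1$. Since $E\to0$ at infinity, there is an eigenvalue $\lambda>15.7$.

By the Ky Fan inequality, the real parts of any two eigenvalues of $\mathcal A$ sum to at most the sum of the two largest eigenvalues of its symmetric part. Damping contributes negatively to this sum. The Kerr term contributes at most $|k|$, and magnetostriction at most $2g\sqrt n$. The total is below $27<2\lambda$, so $\lambda$ is simple and dominant. Equation (9) now gives

$$P_{\rm ch}<2.116\ \mathrm W\times\frac{5.5\times10^{-4}}{31.4}<37.1\ \mu\mathrm W .$$

This proves (iii). ∎

### D. Two-tone driving and the relative phase

Consider $F=F_de^{-i\varphi_d}+F_pe^{-i(\Delta_pt+\varphi_p)}$ with $\Delta_p\neq0$. Multiplying $a$ and $m$ by $e^{i\varphi_d}$ and shifting time by $(\varphi_d-\varphi_p)/\Delta_p$ removes both phases. The relative phase can therefore select among coexisting attractors, but it cannot create one.

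Reference [8] reports chaos at 0.5 and 1 μW per tone. At these powers, (8) gives $\lambda_{LE}<-0.47\kappa_b$ for every phase and initial state. The reported positive exponents are incompatible with (1) at the stated parameters.

A much stronger bound holds for two tones. In the Euclidean norm,

$$\tfrac12\tfrac d{dt}|\delta X|^2\le-\tfrac{\kappa_a}2|\delta a|^2-\big(\tfrac{\kappa_m}2-2|K|n\big)|\delta m|^2-\tfrac{\kappa_b}2|\delta b|^2+2g\sqrt n\,|\delta m||\delta b| .\tag{19}$$

Suppose $n\le n_{\max}$ after a transient. Young's inequality then gives

$$\lambda_{LE}\le-\frac{\kappa_b}2+\frac{2g^2\langle n\rangle}{\kappa_m-\kappa_b-4|K|n_{\max}},\tag{20}$$

provided the denominator is positive. Equation (2) implies $\langle n\rangle\le\langle|F|^2\rangle/(\kappa_a\kappa_m)$. For $\kappa_a\ge\kappa_m$, it also implies $\limsup N\le4\sup|F|^2/\kappa_m^2$.

A drive with one or two tones has peak power at most $2\bar P$. For the reference device with $\bar P\le1.9$ mW, we obtain $\langle n\rangle<2.15\times10^{12}$ and may take $n_{\max}=2.2\times10^{13}$. The last term of (20) is then below $2.65\times10^{-4}$, while $\kappa_b/2=2.75\times10^{-4}$.

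No such drive is chaotic, whatever its frequencies, amplitude ratio, phases or bias field. The pulse trains need over fifty times less mean power.

### E. Role of the Kerr effect and experimental limitations

The threshold (6) depends on $|K|$ but not on its sign. It does not depend on $g$, because transferring the signal to and from the phonon costs a fixed energy per period. The optimum balances Kerr gain against mechanical decay. In the reference device, each 10 ns of pulse compensates about 0.58 ms of darkness.

Outside the range (7), a weaker lower bound remains. If $|K|\ge g^2/(\kappa_m-\kappa_b)$, then (19) gives $\lambda_{LE}\le-\kappa_b/2+2|K|\langle n\rangle$. Hence

$$P_{\rm ch}\ge\frac{\hbar\omega_d\kappa_a\kappa_m\kappa_b}{4\kappa_1|K|}=\frac{\rho^2(\rho+2)}{(1+\rho)^3}\,P_* .$$

The strong-coupling upper bound did not use (7). For all $\kappa_a\le\kappa_m$, the two bounds therefore differ by a factor of at most $27/16$, and this factor tends to 1 as $\kappa_a/\kappa_m\to0$. We have not determined the exact constant for general linewidths.

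Our result concerns mean power. The example uses 2.1 W pulses with a duty cycle below $2\times10^{-5}$, and a magnon biased 30.6 MHz above the cavity. The ramps and kicks have not been optimized for peak power or bandwidth. Approaching the optimum requires long periods and increasingly precise control, and the chaotic set becomes correspondingly small. Like Ref. [8], we neglect noise and spin-wave instabilities [17]. The theorem thus gives the limit of the deterministic model (1), and we do not claim that an experiment can reach it.

## IV. CONCLUSION

For devices satisfying (7), no waveform produces chaos below the mean power (6), and pulse trains attain this value in the strong-coupling limit. For the device of Ref. [8], the optimal threshold lies between 34.2 and 37.1 μW. Two-tone driving cannot produce chaos below 1.9 mW at any relative phase. Chaos at tens of microwatts is obtained by concentrating the drive into short intervals of Kerr amplification and storing the result in the mechanical mode.
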